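# A short proof of the entropy form of the rate function for weakly interacting Itô processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer identified the rate function for the empirical measures of weakly interacting Itô processes as $R(\theta\|\Psi(\theta))$, where $\Psi(\theta)$ is the law of the McKean–Vlasov equation with its measure argument frozen at $\theta$. We give a one-page proof, valid for degenerate, path-dependent and merely measurable coefficients. Each of the two inequalities comes from a change of measure and the bound $\log z\le z-1$. We also show that the pathwise uniqueness assumed in the theorem must include solutions up to a stopping time: if it covers only solutions on the whole time interval, the theorem has a counterexample. Under that narrower reading we prove the identity in every case in which it is true.

## 1. Introduction

### 1.1 The theorem

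Let $\mathcal X=C([0,T],\mathbb R^d)$. Let $b,\sigma$ be predictable functionals on $[0,T]\times\mathcal X\times\mathcal P(\mathbb R^d)$ with values in $\mathbb R^d$ and $\mathbb R^{d\times d_1}$. All equations start at a fixed point $x_0$.

A *basis* is a filtered probability space that satisfies the usual conditions and carries a $d_1$-dimensional Wiener process $W$. A *control* is a progressively measurable $\mathbb R^{d_1}$-valued process $u$ with finite *cost* $\frac12E\int_0^T|u_t|^2dt$. Relative entropy is $R(\theta\|\mu)=\int\log\frac{d\theta}{d\mu}\,d\theta$ if $\theta\ll\mu$, and $\infty$ otherwise.

For $\theta\in\mathcal P(\mathcal X)$, let $I(\theta)$ be the infimum of the cost over all bases and controls for which
$$dX_t=b(t,X,\operatorname{Law}X_t)\,dt+\sigma(t,X,\operatorname{Law}X_t)\,(u_t\,dt+dW_t)\tag{1}$$
has a solution with law $\theta$. As usual, $\inf\emptyset=\infty$.

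Budhiraja, Dupuis and Fischer [1] proved a Laplace principle with rate function $I$ for the empirical measures of the associated $N$-particle systems. In Fischer's numbering [2], the hypotheses are:

- **(H1)** On the product of a bounded set of paths and a compact set of measures, $b$ and $\sigma$ are bounded and uniformly continuous, uniformly in $t$.
- **(H2)** Each $N$-particle system has a unique strong solution.
- **(H3)** In (1), the law of $(u,W)$ determines the law of $(X,u,W)$.
- **(H4)** The empirical measures of controlled particle systems are tight whenever the mean cost per particle is bounded.

Write $\theta_t$ for the time-$t$ marginal of $\theta$. The *frozen equation* is
$$dX_t=b(t,X,\theta_t)\,dt+\sigma(t,X,\theta_t)\,dW_t.\tag{2}$$
Fischer adds one hypothesis.

- **(H5)** For every $\theta$, weak existence and pathwise uniqueness hold for (2).

Let $\Psi(\theta)$ be the law of the solution of (2). The following is the main theorem of [2] (Theorem 5.2 there), with (H1)–(H4) removed.

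**Theorem 1.** *Assume (H5), with uniqueness understood as in §1.2. Then*
$$I(\theta)=R(\theta\,\|\,\Psi(\theta))\qquad\text{for all }\theta\in\mathcal P(\mathcal X).$$
*The infimum defining $I(\theta)$ is attained whenever it is finite.*

### 1.2 The meaning of uniqueness

A continuous adapted process *solves (2) up to* a stopping time $\tau\le T$ if the integral equation holds on $[0,\tau]$. By pathwise uniqueness we mean that two solutions up to $\tau$ on the same basis agree on $[0,\tau]$. This is what the usual Gronwall argument gives, for example under the local Lipschitz conditions of [2, Appendix C].

The paper [2] does not distinguish this from the *narrow reading*, common in textbooks, in which only solutions on all of $[0,T]$ are compared. The distinction matters in the last display of its proof, where every solution of (1) with law $\theta$ is tacitly identified with the image of $W+\int u\,dt$ under the solution map of (2).

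Section 4 shows that under the narrow reading the theorem is false, even with (H1)–(H4). It also proves every instance that remains true under that reading.

### 1.3 Previous proofs

Fischer's proof passes through Wiener space and has three parts.

1. A contraction lemma writes $R(\theta\|\Psi(\theta))$ as an infimum of entropies relative to Wiener measure [2, Appendix A].
2. Each such entropy is shown to equal a minimal cost, following Föllmer [3]; see [2, Appendix B]. One inequality uses approximation of controls, lower semicontinuity, Girsanov's theorem and the Donsker–Varadhan formula. The other uses martingale representation, Itô's formula for the logarithm of a density that may vanish, Girsanov's theorem for non-equivalent measures, and localization.
3. Controls are transferred back through the solution map, using (H3).

A second route [2, Remark 5.7] compares Sanov's theorem with the full Laplace principle of [1], under an extra tightness hypothesis.

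The shortest route I know through the literature replaces part 2 by results of Lehec [7, Proposition 1] and Léonard [8, Theorems 2.1 and 2.3]. It still needs parts 1 and 3, together with the duality formula and lower semicontinuity of entropy.

One can also apply [8] directly on $\mathcal X$. One must then rebuild a driving Wiener process, compare with controls adapted to larger filtrations, and show separately that finite cost implies finite entropy. Üstünel [10] obtains related formulas for degenerate Lipschitz equations by martingale representation and an innovation process.

### 1.4 What is new

In both halves of our proof the process $X$ stays fixed and only the probability measure changes. This makes parts 1 and 3 unnecessary. It also means that two one-sided estimates suffice, and both follow from $\log z\le z-1$.

The proof of Theorem 1 therefore uses no theorem about relative entropy: no contraction or data-processing inequality, no duality and no semicontinuity. It uses no martingale representation and no large deviation result.

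The individual devices are known. The tilt by $\rho(X)$ is the minimizer in Fischer's contraction lemma. Producing a drift by the Riesz theorem is Léonard's idea [8]; we optimize its constant so that it also gives the sharp cost. Removing a stopped drift by Girsanov's theorem is classical, as in [7]. The contribution is their assembly into a direct proof.

Two further results appear to be new: the exact condition behind the identity (Proposition 3) and the counterexample (Proposition 5).

## 2. Proof of Theorem 1

We use three textbook theorems.

- **Lévy** [6, Theorem 3.3.16]. A continuous martingale starting at $0$ with brackets $\delta_{ij}t$ is a Wiener process.
- **Girsanov** [6, Theorem 3.5.1 and Corollary 3.5.13]. If $\int_0^T|u|^2dt$ is bounded, then $\exp(-\int_0^T u\cdot dW-\frac12\int_0^T|u|^2dt)\,P$ is a probability measure under which $W+\int_0^\cdot u\,dt$ is a Wiener process.
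- **Yamada–Watanabe** [9, §V.17]. Weak existence and pathwise uniqueness give a solution on every basis, always with the same law. This is already needed to define $\Psi(\theta)$.

Recall also that brackets and stochastic integrals are limits in probability of finite sums, so an absolutely continuous change of measure does not alter them.

Fix $\theta$ and write $\Psi=\Psi(\theta)$.

### Step 1: $I(\theta)\le R(\theta\|\Psi)$

**Lemma 2.** *On any basis, let $Q=D\,P$ be a probability measure with $r=E_Q\log D<\infty$. Then there is a predictable $u$ with $\frac12E_Q\int_0^T|u|^2dt\le r$ such that $B=W-\int_0^\cdot u\,dt$ is a $Q$-Wiener process.*

*Proof.* For a bounded simple predictable process $h$, put
$$G=\int_0^Th\cdot dW-\frac12\int_0^T|h|^2dt .$$
Then $E_Pe^G=1$, so $E_Q[e^G/D]\le1$. The bound $\log z\le z-1$ at $z=e^G/D$ gives
$$G\le\log D+e^G/D-1\qquad Q\text{-a.s.}$$
The right side is $Q$-integrable, with mean at most $r$. Applying this to $\pm h$ shows that $\int_0^T h\cdot dW$ is $Q$-integrable and that
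$$L(h):=E_Q\int_0^Th\cdot dW\le r+\tfrac12\|h\|^2,$$
where the norm is that of $L^2(dt\otimes Q)$.

Replacing $h$ by $\lambda h$ and optimizing over $\lambda\in\mathbb R$ gives $|L(h)|\le\sqrt{2r}\,\|h\|$. By the Riesz theorem there is a predictable $u$ with $\|u\|^2\le2r$ and $L(h)=E_Q\int_0^Th\cdot u\,dt$ for all such $h$.

Take $h=e_i\mathbf 1_A\mathbf 1_{(s,t]}$, with $e_i$ a coordinate vector and $A\in\mathcal F_s$. This gives $E_Q[\mathbf 1_A(B_t-B_s)]=0$. So $B$ is a continuous $Q$-martingale with the same brackets as $W$, and Lévy's theorem applies. ∎

Suppose $R(\theta\|\Psi)<\infty$, and let $\rho=d\theta/d\Psi$. Take a solution $X$ of (2) and put $Q=\rho(X)P$. Under $Q$ the process $X$ has law $\theta$, and $E_Q\log\rho(X)=R(\theta\|\Psi)$.

Apply Lemma 2, add the $Q$-null sets to the filtration, and substitute $dW=u\,dt+dB$ in (2). Since $\theta_t$ is now the law of $X_t$, the result is equation (1) driven by $B$. Its cost is at most $R(\theta\|\Psi)$.

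### Step 2: $R(\theta\|\Psi)\le I(\theta)$

We need only the following consequence of (H5).

> **(U)** If $X$ solves (2) up to $\tau$ on some basis, then $E[f(X);\,\tau=T]\le\int f\,d\Psi$ for all measurable $f\ge0$.

Indeed, the same basis carries a solution on $[0,T]$ with law $\Psi$, and it equals $X$ on $\{\tau=T\}$.

Let $X$ solve (1) with control $u$ and law $\theta$. Put
$$Z_t=\exp\Big(-\int_0^tu\cdot dW-\frac12\int_0^t|u|^2ds\Big),\qquad \tau_n=T\wedge\inf\Big\{t:\int_0^t|u|^2ds\ge n\Big\}.$$
Under $Z_{\tau_n}P$, the process $W+\int_0^{\cdot\wedge\tau_n}u\,ds$ is a Wiener process. With this driving process, $X$ solves (2) up to $\tau_n$. Hence (U) gives $E[Z_Tf(X);\,\tau_n=T]\le\int f\,d\Psi$. Almost surely $\tau_n=T$ for large $n$, so by monotone convergence
$$E[Z_Tf(X)]\le\int f\,d\Psi\qquad\text{for all measurable }f\ge0.\tag{3}$$

Since $Z_T>0$, applying (3) to indicators of $\Psi$-null sets shows that $\theta\ll\Psi$. Let $\rho=d\theta/d\Psi$. Then (3) gives $E[Z_T\rho(X)]\le1$. The bound $\log z\le z-1$ at $z=Z_T\rho(X)$ now yields
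$$R(\theta\|\Psi)=E\log\rho(X)\le E[Z_T\rho(X)]-1-E\log Z_T\le\frac12E\int_0^T|u|^2dt.\tag{4}$$

So every admissible control costs at least $R(\theta\|\Psi)$, and the control of Step 1 attains this value. This proves Theorem 1. ∎

The remaining sections are not needed for Theorem 1.

## 3. Consequences of the argument

### 3.1 The exact hypothesis

Fix $\theta$. Assume only that (2) has a weak solution on $[0,T]$, and call its law $\Psi$. For $\eta\in\mathcal P(\mathcal X)$, let $J(\eta)$ be the infimum of the cost over solutions with law $\eta$ of
$$dX_t=b(t,X,\theta_t)\,dt+\sigma(t,X,\theta_t)\,(u_t\,dt+dW_t).$$
Thus $I(\theta)=J(\theta)$.

**Proposition 3.** *Always $J\le R(\cdot\|\Psi)$. Equality holds on all of $\mathcal P(\mathcal X)$ if and only if (U) holds.*

*Proof.* Steps 1 and 2, with target law $\eta$, prove the inequality and the sufficiency of (U).

Conversely, assume equality. Let $X$ solve (2) up to $\tau$, and suppose $p=P(X\in A,\ \tau=T)>0$. Let $Q$ be $P$ conditioned on this event, and let $\eta$ be the $Q$-law of $X$. Since $\tau=T$ holds $Q$-a.s., Lemma 2 gives $J(\eta)\le\log(1/p)$. Since $\eta(A)=1$, Jensen's inequality gives $R(\eta\|\Psi)\ge\log(1/\Psi(A))$. Hence $p\le\Psi(A)$, which is (U). ∎

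Condition (U) is a form of local uniqueness in law; compare [5, §III.2]. It follows from uniqueness in law on $[0,T]$ whenever stopped solutions can be continued to time $T$, possibly on an extended basis. Here are two such cases.

- For Tanaka's equation $dX=\operatorname{sgn}(X)\,dW$, continue $X$ after $\tau$ by the increments of $W$. The result is a Wiener process, so (U) holds. The identity is therefore valid here although no solution map exists.
- For coefficients that are continuous in the path and have linear growth, the existence theorem of Jacod and Mémin [4], which allows random coefficients, supplies a continuation. One applies it to the coefficients multiplied by $\mathbf 1_{\{t>\tau\}}$. So under (H1) and linear growth, the narrow reading of (H5) suffices.

### 3.2 Noise-based systems

The other entropy formula in [2], Corollary 4.2, amounts to
$$\inf\{R(\gamma\|\gamma_0):\gamma\circ X^{-1}=\eta\}=R(\eta\|\Psi),$$
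where $X=\psi(\eta,\cdot)$ is a measurable map and $\Psi=\gamma_0\circ X^{-1}$. The same two steps prove it.

If $\eta=\rho\Psi$, then $\gamma=\rho(X)\gamma_0$ is admissible and has entropy $R(\eta\|\Psi)$. Conversely, let $\gamma=D\gamma_0$ be admissible with finite entropy. Then (3) holds under $\gamma$ with $Z_T=1/D$, and the first inequality in (4) gives $R(\eta\|\Psi)\le E_\gamma\log D$.

## 4. The narrow reading of (H5)

### 4.1 What remains true

The narrow reading implies uniqueness in law on $[0,T]$. The identity obviously fails if $I(\theta)<\infty$ and $\theta\not\ll\Psi(\theta)$. This is the only way it can fail.

**Proposition 4.** *Assume weak existence and uniqueness in law on $[0,T]$ for (2). If $I(\theta)=\infty$ or $\theta\ll\Psi(\theta)$, then $I(\theta)=R(\theta\|\Psi(\theta))$.*

This is close to [8, Theorem 2.3]. For this proposition only, we use a classical representation theorem ([5, Theorem III.4.29]; [9, §V.25]). Under uniqueness in law, every martingale of the augmented canonical filtration on $(\mathcal X,\Psi)$ is a constant plus a stochastic integral with respect to
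$$M_t(\varphi)=\varphi(t)-x_0-\int_0^tb(s,\varphi,\theta_s)\,ds.$$

*Proof.* Step 1 uses no uniqueness, and it settles the case $I(\theta)=\infty$. Suppose $\theta\ll\Psi$, and let $X,u,Z$ be as in Step 2. It suffices to prove (3) for bounded $f\ge0$.

Let $F\ge0$ be the $\Psi$-martingale with terminal value $f$. Write $F=\int f\,d\Psi+\int H\cdot dM$, where $\int_0^T|\sigma^{\mathsf T}H|^2dt<\infty$ almost surely. Choose bounded simple $H^j$ with $\int_0^T|\sigma^{\mathsf T}(H^j-H)|^2dt\to0$ in $\Psi$-probability.

Convergence in $\Psi$-probability implies convergence in $\theta$-probability. Along $X$ we have $dM=\sigma\,(u\,dt+dW)$. Passing to the limit in the integrals of $H^j$ therefore gives
$$F_t(X)=\int f\,d\Psi+\int_0^tk\cdot(u\,ds+dW),\qquad k=(\sigma^{\mathsf T}H)(X).$$
Since $dZ=-Zu\cdot dW$, the product rule gives $d(ZF(X))=Z\,(k-F(X)u)\cdot dW$. So $ZF(X)$ is a nonnegative local martingale, hence a supermartingale, and (3) follows. ∎

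### 4.2 A counterexample

**Proposition 5.** *There are coefficients satisfying (H1)–(H4) and the narrow reading of (H5), and a law $\theta$, such that $I(\theta)\le\log2$ and $R(\theta\|\Psi(\theta))=\infty$.*

The idea is to let the frozen equation branch, and then make every branch but one explode with positive probability.

*Proof.* Take $d=4$, $d_1=1$, $T=4$ and $x_0=0$. Write the state as $(x,v,a,y)$. Define
$$m(\nu)=\int\min\{1,|x|+v^+\}\,d\nu,\qquad g(x,m)=\min\{2\sqrt{x^+},\ x^+\log(1/m)\},$$
with $g(x,0)=2\sqrt{x^+}$. The function $g$ is continuous on $\mathbb R\times[0,1]$.

In the dynamics below, $m$ is evaluated at the measure argument, and coordinates that are not mentioned stay constant:
$$\begin{aligned}
&0\le t\le1:&&\dot x=g(x,m),\qquad\dot a=m;\\
&1<t\le2:&&dv=dW;\\
&2<t\le3:&&\dot a=m;\\
&3<t\le4:&&\dot y=v^+(1+y^2)\Big(|ax|+\frac{|1-x|}{1+|a|(1+y^2)}\Big).
\end{aligned}$$
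On each interval the coefficients are continuous functions of the state and of $m(\nu)$, so (H1) holds.

Write $V=v(2)$ and $\alpha=a(3)$. In any solution, $\sqrt x$ is nondecreasing and $1$-Lipschitz on $[0,1]$. Hence $0\le x(1)\le1$. Moreover, $x(1)=0$ forces $x\equiv0$, and $x(1)=1$ forces $x(t)=t^2$ on $[0,1]$.

*(H2) and (H3).* Consider either a controlled particle system or equation (1). Let $\langle\cdot\rangle$ denote the average over particles or the expectation, respectively.

On $[0,1]$ we have $m=\langle x\rangle$, so $\dot m\le m\log(1/m)$ wherever $m>0$. Since $m(0)=0$ and $\int_{0+}dr/(r\log(1/r))=\infty$, it follows that $m=0$ on $[0,1]$. Thus $x\equiv0$, and
$$V=W_2-W_1+\int_1^2u\,dt,\qquad\alpha=\langle V^+\wedge1\rangle.$$

If $\alpha=0$, then $V^+=0$ and $y\equiv0$. If $\alpha>0$, the right side of the equation for $y$ is smooth in $y$ and bounded by $V^+/\alpha$. In both cases there is exactly one solution on $[0,4]$, which proves (H2).

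In (1), this solution is a fixed measurable function of $(u,W)$ and $\alpha$. The number $\alpha$ is determined by the law of $(u,W)$. This proves (H3).

*(H4).* It suffices to prove tightness of the mean empirical measures, that is, of the path of a uniformly chosen particle. We treat its four coordinates in turn.

- The coordinate $x$ vanishes.
- The coordinate $a$ is $1$-Lipschitz.
- On $[1,2]$, the coordinate $v$ is a Wiener increment plus $\int u\,dt$, with $E\int|u|^2dt$ bounded. So it is tight.
- The coordinate $y$ is Lipschitz with constant $(1+|V|)\xi$, where $\xi=(V^+\wedge1)/\alpha$ and $0/0=0$. Since $E\xi\le1$, these constants are tight.

*Narrow (H5).* Freeze any $\theta$. Then $m(\theta_t)$ is continuous in $t$, the number $\alpha$ is deterministic, and $V=W_2-W_1$ is independent of $\mathcal F_1$.

Suppose $\dot y\ge cV^+(1+y^2)$ on $(3,4]$, with $c\ge0$ measurable with respect to $\mathcal F_1$. Then $y$ explodes before time $4$ on the event $\{cV^+>\pi/2\}$. This event has positive probability unless $c=0$ a.s. So a solution on $[0,4]$ must have $c=0$ a.s.

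- If $\alpha>0$, take $c=\alpha x(1)$. This forces $x\equiv0$, which does solve the first equation. The equation for $y$ then has a bounded smooth right side.
- If $\alpha=0$, take $c=1-x(1)$. This forces $x(t)=t^2$ on $[0,1]$, which solves the first equation because $m=0$ there. Then $y\equiv0$.

In both cases (2) has exactly one solution on $[0,4]$ on every basis. To obtain this for all starting points, evaluate the coefficients at $\varphi(t)-\varphi(0)$ instead of $\varphi(t)$.

*Failure of the identity.* Let $Q=P(\,\cdot\mid W_2\le W_1)$. Lemma 2 gives $W=B+\int u\,dt$, where $B$ is a $Q$-Wiener process and $u$ costs at most $\log2$. Put
$$X=(0,v,0,0),\qquad v(t)=W_{(t\vee1)\wedge2}-W_1,$$
and let $\theta$ be the $Q$-law of $X$.

Since $V\le0$, we have $m(\theta_t)=0$ on $[0,1]\cup[2,4]$. Hence $X$ solves (1) under $Q$, and $I(\theta)\le\log2$.

For this $\theta$ the frozen equation has $\alpha=0$. So $\Psi(\theta)$ is carried by $\{x(1)=1\}$, whereas $\theta$ is carried by $\{x(1)=0\}$. Therefore $R(\theta\|\Psi(\theta))=\infty$. ∎

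## References

1. A. Budhiraja, P. Dupuis and M. Fischer, Large deviation properties of weakly interacting processes via weak convergence methods, *Ann. Probab.* 40 (2012), 74–102.
2. M. Fischer, On the form of the large deviation rate function for the empirical measures of weakly interacting systems, *Bernoulli* 20 (2014), 1765–1801; arXiv:1208.0472.
3. H. Föllmer, Time reversal on Wiener space, in *Stochastic Processes: Mathematics and Physics*, Lecture Notes in Math. 1158, Springer, 1986.
4. J. Jacod and J. Mémin, Weak and strong solutions of stochastic differential equations: existence and stability, in *Stochastic Integrals*, Lecture Notes in Math. 851, Springer, 1981.
5. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
6. I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.
7. J. Lehec, Representation formula for the entropy and functional inequalities, *Ann. Inst. Henri Poincaré Probab. Stat.* 49 (2013); arXiv:1006.3028.
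8. C. Léonard, Girsanov theory under a finite entropy condition, in *Séminaire de Probabilités XLIV*, Lecture Notes in Math. 2046, Springer, 2012; arXiv:1101.3958.
9. L. C. G. Rogers and D. Williams, *Diffusions, Markov Processes and Martingales*, Vol. 2, 2nd ed., Cambridge University Press, 2000.
10. A. S. Üstünel, Martingale representation for degenerate diffusions, *J. Funct. Anal.* 276 (2019); arXiv:1802.06672.

Theorem numbers for [7] and [8] refer to the arXiv versions.
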